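\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Regularity up to the singular time for the CCF equation]
{Regularity up to the singular time for the\\
C\'ordoba--C\'ordoba--Fontelos equation with general data}
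\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth, mildly decaying solutions of the
C\'ordoba--C\'ordoba--Fontelos equation $\te_t-u\te_x=0$, $u=H\te$, cannot
form a jump or a needle. Whatever the sign, the symmetry or the number of
extrema of the datum, the solution keeps a logarithmic modulus of continuity
up to the singular time $T$ and converges to an absolutely continuous profile.
In the same generality we prove a time-integrated form of the $C^{1/2}$
estimate conjectured by Silvestre and Vicol: the $C^{1/2}$ difference quotient
between two particles is bounded in $L^2(0,T)$, uniformly in the pair.
Moreover, $\te$ and $u$ belong to $L^3(0,T;C^{1/3})$. The proof rests on a new
decreasing entropy, built from the slope of $\te$ and the lengths of the
components of its superlevel sets. A second averaged $C^{1/2}$ estimate, whose
constant depends only on $\norm{\te_0}_{L^\infty}$, holds in the limit of
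vanishing viscosity.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity that survives a singularity of the
C\'ordoba--C\'ordoba--Fontelos equation
\begin{equation}\label{eq:CCF}\tag{CCF}
 \te_t-u\te_x=0,\qquad u=H\te,\qquad \te(0,\cdot)=\te_0,
\end{equation}
posed on the real line, with $H$ the Hilbert transform. The equation appeared
as a model for vortex sheets \cite{BLM}, and it is a one-dimensional analogue
of the surface quasi-geostrophic equation. A datum in
$H^\infty:=\bigcap_kH^k(\R)$ generates a unique maximal \emph{smooth
solution}, meaning that $\te\in C([0,T);H^k)$ for all $k$; see for instance
\cite{BG,LR}. The first singularities were found by C\'ordoba, C\'ordoba and
Fontelos \cite{CCF}. Several proofs are now available
\cite{CCF2,Kiselev,SV,LR}, and one knows that $T<\infty$ as soon as $\te_0$ is
positive somewhere \cite[Section~3]{SV}.

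Much less is known about the solution at time $T$. The range and the total
variation of $\te$ are conserved, but this is also true for Burgers' equation,
which can form a jump at its first singular time. Silvestre and Vicol \cite{SV}
conjectured that \eqref{eq:CCF} obeys a much stronger a priori estimate, in
$C^{1/2}$. Castro, Enciso and Fern\'andez \cite{CEF} recently obtained a
uniform $C^{2/5}$ bound for the datum $(1+x^2)^{-1}$, using an invariant class
of even, bell-shaped functions. For general data it was not known, as far as we
are aware, whether the solution even stays continuous.

Our main result gives estimates up to the singular time for every
$\te_0\in H^\infty$ such that
\begin{equation}\label{eq:decay}
 \int_\R|\te_0'(x)|\log(2+|x|)\dd x<\infty,
\end{equation}
and so for every Schwartz function. The datum may change sign and may have
infinitely many extrema. We denote by $X$ the flow, $X_t=-u(t,X)$,
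$X(0,\xi)=\xi$.

\begin{theorem}\label{thm:intro}
Let $\te_0\in H^\infty$ satisfy \eqref{eq:decay}, and suppose that the
lifespan $T$ of the smooth solution to \eqref{eq:CCF} is finite. Then there is
a constant $C_*<\infty$ for which the following hold.
\begin{itemize}
\item[(i)] For all $\xi\neq\eta$,
\[
 \int_0^T\left(\frac{|\te(t,X(t,\xi))-\te(t,X(t,\eta))|}
 {|X(t,\xi)-X(t,\eta)|^{1/2}}\right)^2\dd t\le C_*.
\]
\item[(ii)] $\displaystyle\int_0^T\bigl([\te(t,\cdot)]_{C^{1/3}}^3
 +[u(t,\cdot)]_{C^{1/3}}^3\bigr)\dd t\le C_*$.
\item[(iii)] For all $0\le t<T$ and $x\ne y$,
\[
 |\te(t,x)-\te(t,y)|\le\frac{C_*}{\log(2+|x-y|^{-1})}.
\]
\item[(iv)] As $t\uparrow T$, the functions $\te(t,\cdot)$ converge uniformly
on $\R$ to an absolutely continuous function.
\end{itemize}
\end{theorem}

The supremum over $\xi,\eta$ of the quotient in (i) is
$[\te(t,\cdot)]_{C^{1/2}}$. Thus (i) is a $C^{1/2}$ estimate in which the
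supremum is taken after integrating in time. Some averaging is to be expected,
because the unstable self-similar profiles computed in \cite{WLGB,Wang} have
cusp exponents smaller than $1/2$.

\begin{remark}\label{rem:semicircle}
The theorem is false for $C^{1/2}$ solutions. Reversing time in the expanding
semicircle of Castro and C\'ordoba \cite{CC} produces the solution
\[
 \te(t,x)=\bigl(1-x^2/(T-t)^2\bigr)_+^{1/2},
\]
for which $u=x/(T-t)$ on the support. It has constant range and total
variation, and it collapses to a needle of height one. All four conclusions
fail for it. A proof of Theorem~\ref{thm:intro} must therefore be able to tell
this solution from a smooth one.
\end{remark}

The conjecture in \cite{SV} also concerns the viscous equation
\begin{equation}\label{eq:viscous}
 \te_t-u\te_x=\nu\te_{xx},\qquad u=H\te,
\end{equation}
as $\nu\downarrow0$. In this setting we prove a second averaged $C^{1/2}$
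estimate, in which the oscillation at scale $r$ is measured along the flow of
the velocity smoothed at the same scale. Let $P_r(x):=r/(\pi(r^2+x^2))$,
$\te^r:=P_r*\te$ and $u^r:=P_r*u$.

\begin{theorem}\label{thm:viscous}
Let $\te$ be a smooth solution to \eqref{eq:viscous} on $[0,T)$, with
$\nu\ge0$. Let $r>0$, and let $Y$ solve $Y'=-u^r(t,Y)$. Then, for all $t<T$
and with an absolute constant $C$,
\[
 \int_0^t\frac1{2r}\int_{Y(s)-r}^{Y(s)+r}|\te(s,x)-\te^r(s,Y(s))|^2\dd x\dd s
 \le C\,r\,\norm{\te_0}_{L^\infty}\Bigl(1+\frac{\nu t}{r^2}\Bigr).
\]
\end{theorem}

We do not prove a H\"older bound that is uniform in time for general data, and
we do not extend Theorem~\ref{thm:intro} to $\nu>0$.

\subsection{Sketch of the proof}
Along the flow, the measure $|\te_x|\dd x$ is transported and $\log|\te_x|$
grows at the rate $\La\te=H\te_x$. If $\te$ were monotone, the antisymmetry of
$H$ would therefore make $\int|\te_x|\log|\te_x|\dd x$ constant. This fails at
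a maximum, where the two sides of a peak compress each other. Our first
observation is that the gain in slope is always paid for by a loss of width.
Let $\ell(x)$ be the length of the component of $\{\te>\te(x)\}$ that has $x$
as an endpoint, or $1$ if this component is unbounded. We show that, for every
level $\la$,
\begin{equation}\label{eq:intro-entropy}
 \frac{\mathrm d}{\mathrm dt}\int_{\{\te<\la\}}|\te_x|\log(\ell|\te_x|)\dd x
 +\frac2\pi\iint_{\R^2}\frac{(\te(x)-\la)_+(\la-\te(y))_+}{|x-y|^3}
 \dd x\dd y\le0 .
\end{equation}
The reason is that a component $(a,b)$ of $\{\te>k\}$ contributes
\[
 -\frac1\pi\pv\int_\R(\te(x)-k)\Bigl(\frac1{x-a}+\frac1{b-x}\Bigr)^2\dd x
\]
to the derivative. The factor $\ell$ supplies exactly the cross term of this
square. The interaction of all the components at all the levels is then
governed by the two inequalities
\[
 (A+B)^2\ge A^2+B^2,\qquad (A-B)^2\le|A^2-B^2|,\qquad A,B\ge0 .
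\]

The integral in $\la$ of the second term in \eqref{eq:intro-entropy} is a
multiple of the cube of the $W^{2/3,3}$ seminorm, which controls the $C^{1/3}$
seminorm. To exploit this we need a lower bound for the entropy. The difficulty
is that $\ell|\te_x|$ does not change when a peak is compressed uniformly, so
the entropy does not by itself prevent a collapse. The second step is a packing
argument, which bounds the entropy from below by a \emph{double} logarithm of
the widths. The logarithms of the widths are in turn controlled linearly by
\begin{equation}\label{eq:Phi}
 \Phi(t):=\int_0^t[\te(s,\cdot)]_{C^{1/3}}^3\dd s .
\end{equation}
We arrive at $\Phi\lesssim\log(2+t+\Phi)$, and this gives (ii). Averaging
\eqref{eq:intro-entropy} only over the levels between two particles gives (i).
Parts (iii) and (iv) follow by integrating the relative velocity of two
particles.

\subsection{Related results and further questions}
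The derivative $\te_x$ solves the generalized Constantin--Lax--Majda equation
with parameter $-1$. Self-similar profiles for this family were constructed by
Huang, Qin, Wang and Wei \cite{HQWW}. Huang and Li \cite{HL} showed that these
profiles are approached by solutions with suitably chosen smooth, compactly
supported data. The computations in \cite{HTW} indicate that there are also
singularities with two scales, and Theorem~\ref{thm:intro} applies regardless
of the scenario. Hoang and Radosz \cite{HR} introduced a simplified model and
proved that it forms either a cusp or a needle; see \cite{HR2} for cusp
formation in that model. Theorem~\ref{thm:intro} excludes needles for
\eqref{eq:CCF} itself.

Some of our ingredients have precedents. The conservation of $\int m\log m$ is
known for the member $b=1$ of the $b$-family of peakon equations \cite{DHH},
which has the same structure as the equation for $\te_x$. Gaining regularity
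from a flux with a preferred direction is the idea behind Kato's local
smoothing \cite{Kato}. Here the flux runs across the levels of $\te$ instead of
across space. Truncations at a level were used for \eqref{eq:CCF} in the
De~Giorgi argument of \cite{SV}, and a comparison of explicit kernels is also
at the heart of \cite{CEF}. Lemma~\ref{lem:poisson} below is a weighted
inequality in the tradition of \cite{CCF,CCF2,SV,LR}. It requires no sign or
symmetry condition.

The main question that remains is whether the modulus in (iii) can be replaced
by a power. Inequality \eqref{eq:intro-entropy} bounds the total entropy that
crosses each level, but it does not prevent this entropy from accumulating on a
very short range of levels. We do not know how to exclude that.

\subsection{Organization of the paper}
Section~\ref{sec:levels} contains three lemmas about a fixed function.
Inequality \eqref{eq:intro-entropy} is proved in Section~\ref{sec:entropy}. In
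Section~\ref{sec:main} we prove a quantitative theorem and deduce
Theorem~\ref{thm:intro} from it. Section~\ref{sec:viscous}, which is
independent of the others, contains the proof of Theorem~\ref{thm:viscous}.

\subsection{Notation}
Solutions are real valued. We use the conventions
\[
 Hf(x)=\frac1\pi\pv\int_\R\frac{f(y)}{x-y}\dd y,\qquad
 \La f(x)=(Hf)'(x)=\frac1\pi\pv\int_\R\frac{f(x)-f(y)}{(x-y)^2}\dd y,
\]
and we write $[f]_{C^\alpha}=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$,
$s_+=\max\{s,0\}$ and $\log_+s=(\log s)_+$. Constants denoted by $C$ are
absolute, and those denoted by $C_0$ depend only on $\te_0$. Both may change
from line to line. We will use the Morrey inequality
\begin{equation}\label{eq:morrey}
 [f]_{C^{1/3}}^3\le C\iint_{\R^2}\frac{|f(x)-f(y)|^3}{|x-y|^3}\dd x\dd y,
\end{equation}
valid for every continuous $f$ (see \cite{GRR}), and the elementary bound
\begin{equation}\label{eq:gibbs}
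 s\log_+(\rho/s)\le\rho,\qquad s,\rho>0 .
\end{equation}

\section{Level intervals and a packing lemma}\label{sec:levels}

Throughout this section $f\in H^\infty$ is not identically zero and
$f'\in L^1$. We call $k\in\R$ a \emph{regular level} if $k\ne0$ and $k$ is not
a critical value of $f$. Since $f$ vanishes at infinity, the regular levels
form an open set, which has full measure by Sard's theorem. For a regular level
$k$ the set $\{f=k\}$ is finite. We denote by $\cI_k$ the finite family of
connected components of $\{f>k\}$. These are open intervals, which may be
unbounded when $k<0$.

If $f(x)$ is a regular level, we say that $x$ is a \emph{regular point}. Such a
point is an endpoint of exactly one interval $I(x)\in\cI_{f(x)}$. When $I(x)$
is bounded, we define its width and height by
\[
 \ell(x):=|I(x)|,\qquad h(x):=\max_{I(x)}f-f(x).
\]
When $I(x)$ is unbounded, we set $\ell(x)=h(x)=1$. These functions are positive
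and continuous on the open set of regular points. For Borel functions $g$ that
are nonnegative or integrable against $|f'|\dd x$, the area formula reads
\begin{equation}\label{eq:area}
 \int_\R g|f'|\dd x=\int_\R\sum_{I\in\cI_k}\sum_{p\in\partial I}g(p)\dd k .
\end{equation}
In particular, almost every point is regular with respect to $|f'|\dd x$.

\begin{lemma}\label{lem:finite}
If $\int|f'|\log(2+|x|)\dd x<\infty$, then
\[
 \int_\R|f'|\Bigl(\bigl|\log|f'|\bigr|+|\log\ell|+\log_+\frac1h\Bigr)\dd x
 <\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gibbs} with $\rho=(1+x^2)^{-1}$,
\[
 |f'|\log_+(1/|f'|)\le(1+x^2)^{-1}+|f'|\log(1+x^2).
\]
Since $f'$ is bounded, this takes care of the first term. Let
$M:=\norm{f''}_{L^\infty}$ and suppose that $I(x)$ is bounded. At distance $r$
from $x$, on the side of $I(x)$, the value of $f$ is at least
$f(x)+|f'(x)|r-Mr^2/2$. Hence
\[
 \ell(x)\ge|f'(x)|/M,\qquad h(x)\ge|f'(x)|^2/(2M).
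\]
Thus $\log_+(1/\ell)$ and $\log_+(1/h)$ are integrable against $|f'|\dd x$.
Finally, $\log_+(b-a)\le\log(2+|a|)+\log(2+|b|)$, so \eqref{eq:area} gives
$\int|f'|\log_+\ell\dd x\le2\int|f'|\log(2+|x|)\dd x$.
\end{proof}

The next estimate involves only quantities that are conserved by
\eqref{eq:CCF}. It is what allows us to handle any number of peaks.

\begin{lemma}\label{lem:packing}
Let $E$ be the set of regular points $x$ for which $I(x)$ is bounded. Then
\[
 \int_E\frac{h^2}{\ell\,(1+\log^2\ell)}\dd x
 \le C\norm f_{L^\infty}\norm{f'}_{L^1}.
\]
\end{lemma}

\begin{proof}
For $i,j\in\mathbb Z$, let $E_{ij}$ be the subset of $E$ where
$2^i\le h<2^{i+1}$ and $2^j\le\ell<2^{j+1}$. Suppose that
$x_1,\dots,x_n\in E_{ij}$ are at mutual distances at least $2^{j+2}$. The
intervals $I(x_1),\dots,I(x_n)$ are then disjoint, and the variation of $f$ on
each of them is at least $2^{i+1}$. Therefore $n\le2^{-i-1}\norm{f'}_{L^1}$.
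Choosing $n$ maximal, we cover $E_{ij}$ by $n$ intervals of length $2^{j+3}$,
so that
\[
 |E_{ij}|\le2^{j-i+2}\norm{f'}_{L^1}.
\]
The integral over $E_{ij}$ is thus at most $C2^i(1+j^2)^{-1}\norm{f'}_{L^1}$.
It remains to sum over all $j$ and over those $i$ with
$2^i\le2\norm f_{L^\infty}$.
\end{proof}

We also need a standard bound for the increments of the Hilbert transform.

\begin{lemma}\label{lem:increment}
Let $o(x,r):=\max_{|z-x|\le r}|f(z)-f(x)|$. For $x<y$ and $d:=y-x$,
\[
 |Hf(y)-Hf(x)|\le\frac2\pi\int_0^\infty\frac{\min\{r,d\}}{r^2}
 \bigl(o(x,r)+o(y,r)\bigr)\dd r .
\]
In particular, $[Hf]_{C^{1/3}}\le C[f]_{C^{1/3}}$.
\end{lemma}

\begin{proof}
Integrate $\La f$ over $I=(x,y)$. The contribution of $I\times I$ vanishes by
antisymmetry, so
\[
 Hf(y)-Hf(x)=\frac1\pi\int_I\int_{\R\setminus I}
 \frac{f(z)-f(z')}{(z-z')^2}\dd z'\dd z .
\]
If $z'<x<z$ and $r=z-z'$, then $|f(z)-f(z')|\le2o(x,r)$. For fixed $r$, the
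admissible points $z\in I$ fill an interval of length $\min\{r,d\}$. The region
$z'>y$ is treated in the same way. For the last assertion, use
$o(\cdot,r)\le[f]_{C^{1/3}}r^{1/3}$.
\end{proof}

\section{A kernel comparison and the entropy inequality}\label{sec:entropy}

In this section and the next one, $\te$ is the smooth solution to
\eqref{eq:CCF} with a datum $\te_0\not\equiv0$ satisfying \eqref{eq:decay}, and
$T\le\infty$ is its lifespan. For $t<T$ the map $X(t,\cdot)$ is an increasing
bi-Lipschitz diffeomorphism of $\R$, and
\begin{equation}\label{eq:transport}
 \te(t,X)=\te_0,\qquad \te_x(t,X)X_\xi=\te_0',\qquad
 \partial_t\log X_\xi=-\La\te(t,X).
\end{equation}
We apply the definitions of Section~\ref{sec:levels} to $f=\te(t,\cdot)$. By
\eqref{eq:transport}, the regular levels and the norms $\norm\te_{L^\infty}$
and $\norm{\te_x}_{L^1}$ do not depend on time. The intervals in $\cI_k$ and
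the measure $|\te_x|\dd x$ are carried by the flow, and $h$ is constant along
trajectories.

For $\la\in\R$, we define the entropy below the level $\la$ and its flux by
\[
 \cE_\la(t):=\int_{\{\te<\la\}}|\te_x|\log(\ell|\te_x|)\dd x,\qquad
 J_\la(t):=\iint_{\R^2}\frac{(\te(t,x)-\la)_+(\la-\te(t,y))_+}{|x-y|^3}
 \dd x\dd y .
\]

\begin{proposition}\label{prop:entropy}
For every $\la\in\R$, the integral defining $\cE_\la$ converges absolutely,
$\cE_\la\in C^1([0,T))$, and
\[
 \cE_\la'(t)+\frac2\pi J_\la(t)\le0 .
\]
\end{proposition}

To an open interval $I=(a,b)$ we associate the kernel
\[
 K_I(x):=\Bigl(\frac1{x-a}+\frac1{b-x}\Bigr)^2,
\]
where a term containing an infinite endpoint is read as zero.

\begin{lemma}\label{lem:kernel}
For every open interval $I$,
\[
 K_I(x)\ge2\int_{\R\setminus I}\frac{\mathrm dy}{|x-y|^3}
 \quad\text{if }x\in I,\qquad\quad
 K_I(x)\le2\int_I\frac{\mathrm dy}{|x-y|^3}
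 \quad\text{if }x\notin\overline I .
\]
\end{lemma}

\begin{proof}
Let $A=|x-a|^{-1}$ and $B=|x-b|^{-1}$. The first inequality reads
$(A+B)^2\ge A^2+B^2$, and the second reads $(A-B)^2\le|A^2-B^2|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
\textbf{Step 1.} \emph{Differentiation along the flow.}
Let $\xi$ be a regular point of $\te_0$, and write $I(X(t,\xi))=(a,b)$. By
\eqref{eq:transport},
\[
 \frac{\mathrm d}{\mathrm dt}\Bigl[\log(\ell|\te_x|)(t,X(t,\xi))\Bigr]
 =\La\te(t,X(t,\xi))-\frac{u(t,b)-u(t,a)}{b-a},
\]
where the last term is absent if the interval is unbounded. The right side is
continuous in $t$ and bounded by $2\norm{\La\te(t,\cdot)}_{L^\infty}$. We
integrate against the finite measure $|\te_0'|\dd\xi$ on $\{\te_0<\la\}$, and
use Lemma~\ref{lem:finite} at $t=0$. It follows that $\cE_\la$ converges
absolutely and is of class $C^1$. From now on we fix $t$ and omit it from the
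notation. By \eqref{eq:area},
\begin{equation}\label{eq:derivative}
 \cE_\la'=\int_{-\infty}^\la\sum_{I\in\cI_k}L_I\dd k,\qquad
 L_I:=\sum_{p\in\partial I}\La\te(p)-2\,\frac{u(b)-u(a)}{b-a},
\end{equation}
again without the last term when $I=(a,b)$ is unbounded.

\smallskip\noindent
\textbf{Step 2.} \emph{Removal of the principal values.}
For $\ep>0$, let $S_\ep(v):=(v-\ep)_+-(-v-\ep)_+$. This function is odd and
$1$-Lipschitz, and $S_\ep(v)\to v$ as $\ep\downarrow0$. For $I\in\cI_k$, put
\[
 L_I^\ep:=-\frac1\pi\int_\R S_\ep(\te(x)-k)K_I(x)\dd x .
\]
We claim that
\begin{equation}\label{eq:claim}
 L_I^\ep\to L_I\quad\text{as }\ep\downarrow0,\qquad
 |L_I^\ep|\le c\sum_{p\in\partial I}\Bigl(1+\log_+\frac1{\ell(p)}\Bigr),
\end{equation}
where $c$ stands for constants that depend only on $\norm\te_{C^2}$. To see
this, expand the square in $K_I$. Each finite endpoint $p$ contributes
\[
 -\frac1\pi\int_0^\infty
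 \frac{S_\ep(\te(p+r)-k)+S_\ep(\te(p-r)-k)}{r^2}\dd r .
\]
Since $|S_\ep(v)+S_\ep(w)|\le|v+w|$ and $\te(p)=k$, the numerator is bounded by
$c\min\{r^2,1\}$. This contribution is therefore bounded by $c$, and it tends
to $\La\te(p)$. If $I=(a,b)$ is bounded, there is also the cross term
\[
 -\frac2\pi\int_\R\frac{S_\ep(\te(x)-k)}{(x-a)(b-x)}\dd x .
\]
With $r=\dist(x,\partial I)$, its integrand is bounded by
$c\min\{r,1\}/(r\max\{r,|I|\})$, a function of $x$ whose integral is at most
$c(1+\log_+|I|^{-1})$. By dominated convergence, the cross term tends to
\[
 -\frac2{\pi(b-a)}\int_\R(\te(x)-k)\Bigl(\frac1{b-x}-\frac1{a-x}\Bigr)\dd x
 =-2\,\frac{u(b)-u(a)}{b-a}.
\]
This proves \eqref{eq:claim}. The majorant in \eqref{eq:claim}, summed over
$I\in\cI_k$, is integrable in $k$. Indeed, this holds at time zero by
Lemma~\ref{lem:finite} and \eqref{eq:area}, and the flow is bi-Lipschitz. Hence
\eqref{eq:derivative} gives
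\begin{equation}\label{eq:limit}
 \cE_\la'=\lim_{\ep\downarrow0}\int_{-\infty}^\la\sum_{I\in\cI_k}L^\ep_I\dd k .
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{Cancellation between levels.}
We write the positive and negative parts of $S_\ep$ by the layer-cake formula,
always calling the lower level $k$ and the upper level $k'$. The integral in
\eqref{eq:limit} becomes $-(U_\ep-V_\ep)/\pi$, where
\begin{align*}
 U_\ep&:=\iint_{\{k<\la,\ k+\ep<k'\}}\ \int_{\{\te>k'\}}
 \sum_{I\in\cI_k}K_I(x)\dd x\dd k\dd k',\\
 V_\ep&:=\iint_{\{k+\ep<k'<\la\}}\ \int_{\{\te\le k\}}
 \sum_{I\in\cI_{k'}}K_I(y)\dd y\dd k\dd k'.
\end{align*}
Both quantities are at most $c\norm{\te_x}_{L^1}/\ep$. This is because
$K_I(x)\le2\sum_{p\in\partial I}(x-p)^{-2}$, while $S_\ep(\te-k)$ vanishes
within distance $\ep/\norm{\te_x}_{L^\infty}$ of $\{\te=k\}$.

Let $k<k'$ be regular levels, and set
\[
 N(k,k'):=\int_{\{\te>k'\}}\int_{\{\te\le k\}}
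 \frac{\mathrm dy\dd x}{|x-y|^3}.
\]
A point $x$ with $\te(x)>k'$ belongs to some $I\in\cI_k$, and
$\R\setminus I\supset\{\te\le k\}$. By the first inequality in
Lemma~\ref{lem:kernel}, the inner integral in $U_\ep$ is at least $2N(k,k')$. A
point $y$ with $\te(y)\le k$ lies outside the closure of every $I\in\cI_{k'}$,
and these intervals partition $\{\te>k'\}$. By the second inequality, the inner
integral in $V_\ep$ is at most $2N(k,k')$. Consequently, $V_\ep$ is no larger
than the part of $U_\ep$ in which $k'<\la$, and
\[
 U_\ep-V_\ep\ge2\iint_{\{k<\la<k',\ k+\ep<k'\}}N(k,k')\dd k\dd k' .
\]
By Tonelli's theorem and monotone convergence, the right side tends to $2J_\la$
as $\ep\downarrow0$. In view of \eqref{eq:limit}, the proof is complete.
\end{proof}

\section{The quantitative theorem and the proof of Theorem~\ref{thm:intro}}
\label{sec:main}

For any two levels $k<k'$, regular or not, let
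\[
 d_{k,k'}(t):=\dist\bigl(\{\te(t,\cdot)\le k\},\{\te(t,\cdot)\ge k'\}\bigr),
\]
with the value $+\infty$ if one of the sets is empty. The following estimates
hold whether or not $T$ is finite.

\begin{theorem}\label{thm:main}
Let $\te_0\in H^\infty$ satisfy \eqref{eq:decay}. There is a constant $C_0$,
depending only on $\te_0$, such that for every $0\le t<T$ each of the following
quantities is at most $C_0\log(2+t)$:
\begin{itemize}
\item[(a)] $\displaystyle\int_0^t\iint_{\R^2}
 \frac{|\te(s,x)-\te(s,y)|^3}{|x-y|^3}\dd x\dd y\dd s$, and also $\Phi(t)$;
 \smallskip
\item[(b)] $\displaystyle\int_\R|\te_x|\,\bigl|\log(\ell|\te_x|)\bigr|\dd x$,
 evaluated at time $t$;\smallskip
\item[(c)] $\displaystyle\sup_{k<k'}\int_0^t
 \frac{(k'-k)^2}{d_{k,k'}(s)}\dd s$;\smallskip
\item[(d)] $\displaystyle\sup_{\xi\ne\eta}\,|\te_0(\xi)-\te_0(\eta)|\,
 \Bigl|\log\frac{X(t,\xi)-X(t,\eta)}{\xi-\eta}\Bigr|$.
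\end{itemize}
\end{theorem}

The function $\Phi$ was defined in \eqref{eq:Phi}, and it is finite on $[0,T)$
because the solution is smooth. We first show that the negative part of the
entropy depends on it only logarithmically.

\begin{lemma}\label{lem:lower}
For every $0\le t<T$,
\[
 \int_\R|\te_x|\log_+\frac1{\ell|\te_x|}\dd x\le C_0\log(2+t+\Phi(t)).
\]
\end{lemma}

\begin{proof}
At the regular points of $\te(t,\cdot)$, define
\[
 \rho(x):=\begin{cases}
 \dfrac{h(x)^2}{\ell(x)(1+\log^2\ell(x))}&\text{if $I(x)$ is bounded},\\[3mm]
 \dfrac1{1+|x-X(t,0)|^2}&\text{otherwise}.
 \end{cases}
\]
Lemma~\ref{lem:packing} gives $\int\rho\dd x\le C_0$. Hence, by
\eqref{eq:gibbs} and \eqref{eq:transport},
\begin{equation}\label{eq:split}
 \int_\R|\te_x|\log_+\frac1{\ell|\te_x|}\dd x
 \le C_0+\int_\R|\te_0'(\xi)|\log_+\frac1{(\ell\rho)(X(t,\xi))}\dd\xi .
\end{equation}
We estimate the last integrand along each trajectory, and abbreviate
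$q(s):=[\te(s,\cdot)]_{C^{1/3}}$.

Suppose first that $I(\xi)$ is bounded. Let $\ell_s$ be the width of this
interval at time $s$, and let $h$ be its constant height. Then
$h\le q(s)\ell_s^{1/3}$, and Lemma~\ref{lem:increment} yields
\[
 |\partial_s\log\ell_s|\le Cq(s)\ell_s^{-2/3}\le Cq(s)^3h^{-2}.
\]
Therefore
\begin{equation}\label{eq:width}
 |\log\ell_t|\le|\log\ell_0|+C\Phi(t)h^{-2}.
\end{equation}
It follows that, at the point $X(t,\xi)$,
\[
 \frac1{\ell\rho}=\frac{1+\log^2\ell_t}{h^2}
 \le C(1+|\log\ell_0|)^2(1+h^{-1})^6(1+\Phi(t))^2 .
\]

Suppose now that $I(\xi)$ is unbounded and $\xi\ne0$. By
Lemma~\ref{lem:increment}, the time derivative of $|X(s,\xi)-X(s,0)|^{2/3}$ is
at most $Cq(s)\le C(1+q(s)^3)$. Thus, at the point $X(t,\xi)$,
\[
 \frac1{\ell\rho}=1+|X(t,\xi)-X(t,0)|^2\le C(1+\xi^2)(1+t+\Phi(t))^3 .
\]
We insert these two bounds into \eqref{eq:split}. The logarithms of the factors
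that do not depend on $t$ are integrable against $|\te_0'|\dd\xi$, by
Lemma~\ref{lem:finite} and \eqref{eq:decay}. The lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} -- (a) and (b)}]
Lemma~\ref{lem:finite} bounds $\cE_\la(0)$ from above, and
Lemma~\ref{lem:lower} bounds $\cE_\la(t)$ from below, both uniformly in $\la$.
By Proposition~\ref{prop:entropy},
\begin{equation}\label{eq:flux0}
 \sup_{\la\in\R}\int_0^tJ_\la(s)\dd s\le C_0\log(2+t+\Phi(t)).
\end{equation}
Since $\int_\R(v-\la)_+(\la-w)_+\dd\la=(v-w)_+^3/6$, every continuous function
$f$ satisfies
\begin{equation}\label{eq:cubic}
 \int_\R\iint_{\R^2}\frac{(f(x)-\la)_+(\la-f(y))_+}{|x-y|^3}\dd x\dd y\dd\la
 =\frac1{12}\iint_{\R^2}\frac{|f(x)-f(y)|^3}{|x-y|^3}\dd x\dd y .
\end{equation}
Moreover, $J_\la=0$ for $|\la|\ge\norm{\te_0}_{L^\infty}$. Thus
\eqref{eq:morrey}, \eqref{eq:flux0} and \eqref{eq:cubic} give
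\[
 \Phi(t)\le C\int_0^t\iint_{\R^2}\frac{|\te(s,x)-\te(s,y)|^3}{|x-y|^3}
 \dd x\dd y\dd s\le C_0\log(2+t+\Phi(t)).
\]
After enlarging $C_0$, the right side is at most
$\frac12\Phi(t)+C_0\log(2+t)$. Hence $\Phi(t)\le C_0\log(2+t)$, and (a)
follows. Estimate \eqref{eq:flux0} now becomes
\begin{equation}\label{eq:flux}
 \sup_{\la\in\R}\int_0^tJ_\la(s)\dd s\le C_0\log(2+t).
\end{equation}
Finally, take $\la>\norm{\te_0}_{L^\infty}$. The quantity in (b) equals
$\cE_\la(t)$ plus twice the integral in Lemma~\ref{lem:lower}. Since
$\cE_\la(t)\le\cE_\la(0)$, this proves (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} -- (c)}]
Fix $s$ and let $f:=\min\{\max\{\te(s,\cdot),k\},k'\}$. For $\la\in(k,k')$ we
have $(f-\la)_+\le(\te-\la)_+$ and $(\la-f)_+\le(\la-\te)_+$. For any other
$\la$, one of $(f-\la)_+$ and $(\la-f)_+$ vanishes identically. Hence
\eqref{eq:morrey} and \eqref{eq:cubic} imply
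\[
 \frac{(k'-k)^3}{d_{k,k'}(s)}\le[f]_{C^{1/3}}^3\le C\int_k^{k'}J_\la(s)\dd\la .
\]
Integrate in $s$, apply \eqref{eq:flux}, and divide by $k'-k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} -- (d)}]
Let $\Gamma$ be the quantity in (c). Fix $\xi$ and $\eta$ such that
$m:=|\te_0(\xi)-\te_0(\eta)|>0$. Put $d(s):=|X(s,\xi)-X(s,\eta)|$ and, for
$\mu>0$,
\[
 \delta_\mu(s):=\min\bigl\{d_{k-\mu,k}(s),\,d_{k,k+\mu}(s):\
 k\in\{\te_0(\xi),\te_0(\eta)\}\bigr\}.
\]
The definition of $\Gamma$ gives
\begin{equation}\label{eq:two}
 \int_0^t\frac{\mathrm ds}{d(s)}\le\frac\Gamma{m^2},\qquad
 \int_0^t\frac{\mathrm ds}{\delta_\mu(s)}\le\frac{4\Gamma}{\mu^2}.
\end{equation}
We apply Lemma~\ref{lem:increment} to $\te(s,\cdot)$. If $z$ is the position of
either particle and $\mu\le o(z,r)$, then $\delta_\mu\le r$. Thus $o(z,r)$ is
at most the measure of $\{\mu>0:\delta_\mu\le r\}$, and so
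\[
 |d'|\le C\int_0^\infty\int_{\delta_\mu}^\infty
 \frac{\min\{r,d\}}{r^2}\dd r\dd\mu .
\]
Write $\sigma=d/\delta_\mu$. The inner integral equals $\sigma$ if
$\sigma\le1$, and $1+\log\sigma$ otherwise. In both cases it is at most
$\min\{\sigma,3\sigma^{1/3}\}$. Therefore
\[
 \frac{|d'|}d\le C\int_0^md^{-2/3}\delta_\mu^{-1/3}\dd\mu
 +C\int_m^\infty\frac{\mathrm d\mu}{\delta_\mu}.
\]
We integrate in time, and use H\"older's inequality and \eqref{eq:two}, to get
\[
 \Bigl|\log\frac{d(t)}{d(0)}\Bigr|
 \le C\Gamma\Bigl(m^{-4/3}\int_0^m\mu^{-2/3}\dd\mu
 +\int_m^\infty\mu^{-2}\dd\mu\Bigr)\le\frac{C\Gamma}m .
\]
Together with (c), this proves (d).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:intro}}]
Here $T<\infty$, and $C_*$ denotes constants that depend on $\te_0$ and $T$.
Part (i) follows from (c), with $k$ and $k'$ the values of $\te_0$ at $\xi$ and
$\eta$; it is trivial if these values coincide. Part (ii) follows from (a) and
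Lemma~\ref{lem:increment}.

For (iii), write $x=X(t,\xi)$ and $y=X(t,\eta)$, and assume that
$m:=|\te(t,x)-\te(t,y)|>0$. Since $|\xi-\eta|\ge m/\norm{\te_0'}_{L^\infty}$,
estimate (d) and \eqref{eq:gibbs} give
\[
 m\log\frac1{|x-y|}\le C_*+m\log\frac{\norm{\te_0'}_{L^\infty}}m
 \le C_*+\norm{\te_0'}_{L^\infty}.
\]
As $m\le2\norm{\te_0}_{L^\infty}$, this is (iii).

To prove (iv), we first bound the velocity. The equation gives
\[
 \frac{\mathrm d}{\mathrm dt}\norm\te_{L^2}^2=-\int_\R\te^2\La\te\dd x
 \le\frac{\norm{\te_0}_{L^\infty}}\pi\int_\R
 \frac{\norm{\te(\cdot+r)-\te}_{L^2}^2}{r^2}\dd r
 \le C_0\bigl([\te]_{C^{1/3}}+\norm\te_{L^2}^2\bigr).
\]
For $|r|\le1$ we have used that
$\norm{\te(\cdot+r)-\te}_{L^2}^2\le\norm{\te_x}_{L^1}[\te]_{C^{1/3}}|r|^{4/3}$.
By (ii) and Gr\"onwall's inequality, $\norm u_{L^2}=\norm\te_{L^2}$ is bounded
on $[0,T)$. Hence $\norm u_{L^\infty}\le\norm u_{L^2}+[u]_{C^{1/3}}$ is
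integrable on $(0,T)$. For $s<t$, transport gives $\te(t,x)=\te(s,y)$ at a
point $y$ with $|x-y|\le\int_s^t\norm u_{L^\infty}$. By (iii), the family
$\te(t,\cdot)$ is therefore uniformly Cauchy as $t\uparrow T$.

Finally, for $R>1$ and $t<T$, estimate (b) shows that
\[
 \int_{\{|\te_x|>R^2\}}|\te_x|\dd x
 \le\frac{C_*}{\log R}+\int_{\{\ell<1/R\}}|\te_x|\dd x .
\]
By \eqref{eq:width} and (a), the last term is at most the integral of
$|\te_0'|$ over the set where $|\log\ell_0|+C_*h^{-2}>\log R$. This does not
depend on $t$, and it tends to zero as $R\to\infty$. Thus the derivatives
$\te_x(t,\cdot)$ are uniformly integrable, and the limit of $\te(t,\cdot)$ is
absolutely continuous.
\end{proof}

\section{An estimate for vanishing viscosity}\label{sec:viscous}

Theorem~\ref{thm:viscous} rests on the fact that the error made in smoothing
the nonlinearity with the Poisson kernel has a sign.

\begin{lemma}\label{lem:poisson}
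Let $\te\in H^1(\R)$ be real valued and $u=H\te$. For all $y\in\R$ and $r>0$,
\[
 \cD_r(y):=u^r(y)\te^r_x(y)-P_r*(u\te_x)(y)
 \ge\frac1{8\pi r^2}\int_{y-r}^{y+r}|\te(x)-\te^r(y)|^2\dd x .
\]
\end{lemma}

\begin{proof}
By translation and scaling, we take $y=0$ and $r=1$. Put $x=\tan(\varphi/2)$
and $w=e^{i\varphi}=(1+ix)/(1-ix)$, and denote by $\langle\cdot\rangle$ the
mean in $\varphi\in(-\pi,\pi)$. Then
\[
 P_1(x)\dd x=\frac{\mathrm d\varphi}{2\pi},\qquad
 \partial_x=(1+\cos\varphi)\partial_\varphi,\qquad
 \frac{1+w}2=\frac1{1-ix}.
\]
Both sides of the inequality are continuous in $\te\in H^1$. By the
completeness of the Laguerre functions, we may thus assume that
$\widehat\te(\xi)$ is a polynomial times $e^{-\xi}$ for $\xi>0$. In this case
$\te+iu$ is a polynomial in $w$, with constant term $\te^1(0)+iu^1(0)$. Let
$F=\sum_{n\ge1}c_nw^n$ be what remains after subtracting this term, and set
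$c_0=0$. Then
\[
 \cD_1(0)=-\bigl\langle(1+\cos\varphi)\operatorname{Im}F\,
 \operatorname{Re}F_\varphi\bigr\rangle
 =\tfrac12\operatorname{Im}\bigl\langle(1+\cos\varphi)
 (\overline FF_\varphi-FF_\varphi)\bigr\rangle .
\]
The product $FF_\varphi$ contains only the powers $w^n$ with $n\ge2$, so it
does not contribute. Expanding the other product, we find
\[
 \cD_1(0)=\frac12\sum_{n\ge1}n|c_n|^2
 +\frac14\sum_{n\ge1}(2n+1)\operatorname{Re}(c_n\overline{c_{n+1}})
 =\frac18\sum_{n\ge0}(2n+1)|c_n+c_{n+1}|^2 .
\]
By Parseval's identity, it follows that
\[
 \cD_1(0)\ge\frac18\bigl\langle|1+w|^2|F|^2\bigr\rangle
 =\frac1{2\pi}\int_\R\frac{|F|^2}{(1+x^2)^2}\dd x
 \ge\frac1{8\pi}\int_{-1}^1|\te(x)-\te^1(0)|^2\dd x .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:viscous}}]
Convolving \eqref{eq:viscous} with $P_r$, we obtain
\[
 \frac{\mathrm d}{\mathrm ds}\te^r(s,Y(s))
 =-\cD_r(s,Y(s))+\nu\,\te^r_{xx}(s,Y(s)).
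\]
The maximum principle gives $|\te^r|\le\norm{\te_0}_{L^\infty}$ and
$|\te^r_{xx}|\le Cr^{-2}\norm{\te_0}_{L^\infty}$. Hence
\[
 \int_0^t\cD_r(s,Y(s))\dd s\le\norm{\te_0}_{L^\infty}(2+C\nu tr^{-2}),
\]
and Lemma~\ref{lem:poisson} finishes the proof.
\end{proof}

\end{document}
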